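\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Failure of backward uniqueness\\ for parabolic equations\\
with coefficients depending only on time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem in a square for the equation
$\partial_tu=A_{ij}(t)D_iD_ju$, which has no lower-order terms and whose
coefficients do not depend on $x$. We show that a non-zero solution can vanish
identically in finite time. The matrix $A$ can be taken arbitrarily close to
the identity, with any modulus of continuity that violates the Osgood
condition, and this is sharp. We also prove that every initial function
orthogonal to the first eigenfunction is driven to zero by a suitable
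uniformly elliptic $A(t)$. The main tool is a lower bound for exponential sums
in two variables along a rapidly oscillating curve.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a domain in $\mathbb R^n$. We deal with the problem
\begin{equation}\label{eq}
\partial_tu-A_{ij}(t)D_iD_ju=0\ \ \mbox{in}\ \ \Omega\times(0,T);\qquad
u\big|_{x\in\partial\Omega}=0;\qquad u\big|_{t=0}=u_0,
\end{equation}
where $D_i=\partial/\partial x_i$ and we sum over repeated indices. The matrix
$A=(A_{ij})$ is real, symmetric, measurable in $t$ and independent of $x$.
For some $\nu>0$ it satisfies
\begin{equation}\label{ell}
\nu I\le A(t)\le\nu^{-1}I .
\end{equation}
For each $u_0\in L_2(\Omega)$ the problem has a unique weak solution in
$C([0,T];L_2(\Omega))\cap L_2(0,T;H^1_0(\Omega))$. One says that
\emph{backward uniqueness} holds if $u(T)=0$ implies $u_0=0$.

For parabolic equations with coefficients Lipschitz in time, backward
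uniqueness goes back to Lions and Malgrange \cite{LM}, see also \cite{AN},
\cite{BT}. Miller \cite{Mi}, developing a construction of Pli\'s \cite{Pl},
found a counterexample for an equation in divergence form with coefficients
$A_{ij}(x,t)$ that are H\"older continuous of order $1/6$ in $t$. Mandache
\cite{Ma} reached all orders below $1$. Del Santo and Prizzi \cite{DP} proved
that in the whole space the exact threshold is the Osgood condition on the
modulus of continuity in $t$; see \cite{DJP}, \cite{DP2} for later results. In
the counterexamples of \cite{DP}, \cite{DP2} the leading coefficients depend
only on $t$, but the equation contains lower-order terms depending on $x$.

In all these examples the solution is passed from one Fourier mode to the
next by coefficients that oscillate in $x$ faster and faster. Equation
(\ref{eq}) has no such coefficients, and in several cases it has the backward
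uniqueness property for \emph{every} measurable $A$ satisfying (\ref{ell}). In
$\mathbb R^n$ and on a torus, the evolution multiplies the Fourier transform by
the non-zero factor $\exp\big(-\int_0^TA_{ij}(t)\xi_i\xi_j\,dt\big)$. In an
interval, a half-space or a layer, the tangential Fourier transform and a
change of time lead to the one-dimensional heat equation with bounded
lower-order terms, and \cite{LM} applies. As far as we know, the case of
bounded domains in dimension $n\ge2$ has remained open. We show that backward
uniqueness fails already in a square.

By a \emph{modulus of continuity} we mean a continuous, concave, increasing
function $\mu$ on $[0,\infty)$ with $\mu(0)=0$ and $\mu(1)=1$. Then $\mu(s)/s$
is non-increasing, and $\mu(s)\ge s$ on $[0,1]$. We write $A\in C^\mu$ if
$$
[A]_\mu=\sup_{t\ne s}\frac{|A(t)-A(s)|}{\mu(|t-s|)}<\infty .
$$
The Osgood condition is violated if
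\begin{equation}\label{nonosg}
\int\limits_0^1\frac{ds}{\mu(s)}<\infty .
\end{equation}
Examples are $\mu(s)=s^\alpha$ with $\alpha<1$, and
$\mu(s)\asymp s\log^2(1/s)$ near zero.

\begin{theorem}\label{main1}
Let $\Omega=(0,\pi)^2$, let $\mu$ satisfy {\rm(\ref{nonosg})}, and let
$\varepsilon>0$. Then there is a ball in $L_2(\Omega)\setminus\{0\}$ with the
following property. For every $u_0$ in this ball one can find
$T\le\varepsilon$ and a symmetric matrix function $A\ge\frac12I$ on $[0,T]$,
infinitely differentiable on $[0,T)$, such that
$$
\sup|A-I|+[A]_\mu\le\varepsilon
$$
and the solution of {\rm(\ref{eq})} satisfies $u(T)=0$.
\end{theorem}

A non-negative $u_0\not\equiv0$ cannot be driven to zero, by the Harnack
inequality. The next theorem shows that, if $A$ is allowed to be far from $I$,
the first Fourier coefficient is the only obstruction.

\begin{theorem}\label{main2}
There is an absolute constant $\nu>0$ such that the following holds. Let
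$\Omega=(0,\pi)^2$, let $\mu$ satisfy {\rm(\ref{nonosg})}, and let
$u_0\in L_2(\Omega)$ be any function with
\begin{equation}\label{orth}
\int\limits_\Omega u_0(x)\sin x_1\sin x_2\,dx=0 .
\end{equation}
Then there are $T>0$ and $A\in C^\mu[0,T]\cap C^\infty[0,T)$ satisfying
{\rm(\ref{ell})} such that the solution of {\rm(\ref{eq})} satisfies $u(T)=0$.
\end{theorem}

In both theorems $A$ depends on $u_0$. So Theorem \ref{main2} is a result on
exact null controllability by a multiplicative control that is constant in
space. No such result is possible when the control is a bounded potential,
since backward uniqueness holds in that case.

\begin{corollary}\label{cor}
Let $\Omega$ be a parallelogram, or the product of a parallelogram and a
bounded convex domain in $\mathbb R^{n-2}$. Backward uniqueness holds for
{\rm(\ref{eq})} with all uniformly elliptic $A\in C^\mu$ if and only if
$\int_0^1ds/\mu(s)=\infty$.
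\end{corollary}

We take from \cite{Pl}, \cite{Mi} the observation that anisotropy can make a
higher mode decay more slowly than a lower one. The difficulty is to create
the higher mode and to remove all the lower ones. Only the scalar function
$A_{12}(t)$ is available for this, and it couples each mode with infinitely
many others. We treat this as a moment problem, as Fattorini and Russell
\cite{FR} did for additive controls and Alabau-Boussouira, Cannarsa and Urbani
\cite{ACU} for multiplicative ones. Their spectral assumptions fail in two
dimensions, where the sum of the reciprocal eigenvalues diverges. We overcome
this by adding to $A_{11}$ a small fast oscillation. It allows us to prescribe
about $N^2$ Fourier coefficients at the cost $N^{CN}$, which is far below the
dissipation at frequency $N$. The use of an auxiliary motion to make the
linearized problem controllable is in the spirit of Coron's return method
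\cite{Co}, and rapidly oscillating control sets appear in Castro and Zuazua
\cite{CZ}. The alternation of finite-dimensional control and dissipation comes
from Lebeau and Robbiano \cite{LR}.

Section \ref{sums} contains the estimate of exponential sums and the solution
of the moment problem. In Section \ref{local} we use it to prescribe Fourier
coefficients of the solution. Theorem \ref{main1} and Corollary \ref{cor} are
proved in Section \ref{vanish}, and Theorem \ref{main2} in Section
\ref{global}. The Appendix contains a perturbation lemma and the uniqueness
part of Corollary \ref{cor}, both proved by standard methods.\medskip

We now fix the notation. Unless stated otherwise, $\Omega=(0,\pi)^2$, and $H$
is the real space $L_2(\Omega)$ with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. It has the orthonormal basis
$$
e_k(x)=\frac2\pi\sin(k_1x_1)\sin(k_2x_2),\qquad k=(k_1,k_2)\in\mathbb N^2 .
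$$
We write $e_{21}$ for $e_{(2,1)}$, and so on, and put
$\square_N=\{1,\dots,N\}^2$.

The \emph{type} of an index $k$ is the pair of residues of $k_1,k_2$ modulo
$2$. Indices $k$ and $l$ are \emph{opposite} if both $k_1-l_1$ and $k_2-l_2$
are odd. A \emph{frame} is a non-empty set $P\subset\mathbb N^2$ containing at
most one index of each type. It is \emph{complete} if it has four elements.
We set $\Phi_P=\sum_{p\in P}e_p$.

A matrix function on a compact interval is \emph{admissible} if it is
infinitely differentiable, symmetric, positive definite, and equal to $I$ near
both endpoints. A concatenation of admissible functions is admissible. By
$U_A$ we denote the operator that takes the initial value of a solution of
(\ref{eq}) to its value at the end of the interval. It is a contraction in
$H$.

Positive constants, which may change from line to line, are denoted by $C$.
They are absolute everywhere except in Proposition \ref{osgood}.

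\section{Exponential sums along an oscillating curve}\label{sums}

Fix $\zeta\in C_0^\infty(0,1)$ such that $0\le\zeta\le1$ and $\zeta=1$ on
$[\frac14,\frac34]$. For a large integer $N$ we put
$$
\tau=N^{-2},\qquad \eta=N^{-15},\qquad \chi(t)=\zeta(t/\tau),\qquad
g(t)=\eta\,\chi(t)\cos(N^7t).
$$
Then $g\in C_0^\infty(0,\tau)$ and
\begin{equation}\label{gest}
|g'|+|g''|\le C/N .
\end{equation}
Let $Z_1$ and $Z_2$ be sets of integers from $[-N^2,N^2]$, each with at most
$2N$ elements, and let $Z=Z_1\times Z_2$. For $\omega\in Z$ we define
$$
E_\omega(t)=\exp\big(\omega_1(t+g(t))+\omega_2t\big).
$$
The Euclidean norm of $z\in\mathbb R^Z$ is denoted by $|z|$.

\begin{lemma}\label{lower}
If $N$ exceeds an absolute constant, then for all $z\in\mathbb R^Z$ the
function $f_z=\sum_{\omega\in Z}z_\omega E_\omega$ satisfies
$$
\max_{J}|f_z|\ge N^{-CN}|z|,\qquad\mbox{where}\quad J=[\tau/4,3\tau/4].
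$$
\end{lemma}

\begin{proof}
Let $F(y_1,y_2)=\sum z_\omega e^{\omega_1y_1+\omega_2y_2}$, so that
$f_z(t)=F(t+g(t),t)$. We put
$$
M=\max\{|F(t+s,t)|\,:\ t\in J,\ |s|\le\eta\}.
$$

First we estimate $z$ in terms of $M$. Note that $|F|\le M$ on the square
$[\frac\tau2,\frac\tau2+\eta]^2$. Let $h=\eta/(2N)$, and let ${\sf T}_i$ be the
shift by $h$ in the variable $y_i$. Given $\omega\in Z$, we apply to $F$ the
operator
$$
\prod_{i=1}^2\ \prod_{\kappa\in Z_i\setminus\{\omega_i\}}
\big({\sf T}_i-e^{\kappa h}\big)
$$
and evaluate the result at $(\frac\tau2,\frac\tau2)$. Only values of $F$ on
the square are involved, and all terms of $F$ but one are annihilated. Since
$\frac12\le e^{\kappa h}\le2$ for $|\kappa|\le N^2$, we get
$$
|z_\omega|\,e^{(\omega_1+\omega_2)\tau/2}
\prod_{i=1}^2\ \prod_{\kappa\in Z_i\setminus\{\omega_i\}}
|e^{\omega_ih}-e^{\kappa h}|\le3^{4N}M .
$$
The product has fewer than $4N$ factors, each of them at least $h/2$, and
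$e^{(\omega_1+\omega_2)\tau/2}\ge e^{-1}$. Hence
$|z_\omega|\le e\,(6/h)^{4N}M$, and so
\begin{equation}\label{zM}
|z|\le N^{CN}M .
\end{equation}

Next we compare $M$ with the values of $F$ on the curve. Let the maximum $M$
be attained at $(t_0,s_0)$, and put $\varphi(t)=F(t+s_0,t)$. We have
$\varphi(t)=e^{-2N^2t}\,\mathfrak p(e^t)$, where $\mathfrak p$ is a polynomial
of degree at most $4N^2$. On the interval $\{e^t:\,t\in J\}$, whose length is
at least $\tau/2$, we have $|\mathfrak p|\le e^2M$. Markov's inequality states
that on an interval of length $L$ a polynomial of degree $r$ satisfies
$\max|\mathfrak p'|\le2r^2L^{-1}\max|\mathfrak p|$. It gives
$$
|\varphi'|\le CN^6M\qquad\mbox{on}\quad J .
$$
The function $g$ takes the value $s_0$ on every closed subinterval of $J$ of
length $2\pi N^{-7}$. So there is $t_1\in J$ with $g(t_1)=s_0$ and
$|t_1-t_0|\le2\pi N^{-7}$. For large $N$ we obtain
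$$
|f_z(t_1)|=|\varphi(t_1)|\ge M-CM/N\ge M/2 .
$$
Together with (\ref{zM}), this proves the lemma.
\end{proof}

\begin{lemma}\label{moments}
For $N$ as in Lemma {\rm\ref{lower}}, there is a linear map $b\mapsto c$ from
$\mathbb R^Z$ to $C_0^\infty(0,\tau)$ such that
$$
\int\limits_0^\tau c(t)E_\omega(t)\,dt=b_\omega\quad(\omega\in Z),\qquad
\|c\|_{C^1}\le N^{CN}|b| .
$$
\end{lemma}

\begin{proof}
On $[0,\tau]$ we have $E_\omega\le C$ and $|E'_\omega|\le CN^2$. Therefore
\begin{equation}\label{fC1}
|f_z|+|f_z'|\le CN^3|z| .
\end{equation}
By (\ref{fC1}), half of the lower bound from Lemma \ref{lower} holds on a
subinterval of $J$ of length $N^{-CN}$. Hence
$$
\int\limits_0^\tau\chi f_z^2\,dt\ge N^{-CN}|z|^2 .
$$
This means that the Gram matrix
$G=\big(\int\chi E_\omega E_{\omega'}\,dt\big)$ is invertible and
$|G^{-1}|\le N^{CN}$. We take $c=\chi f_z$ with $z=G^{-1}b$. The bound for $c$
follows from (\ref{fC1}) and $|\chi'|\le CN^2$.
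\end{proof}

\section{Local control of Fourier coefficients}\label{local}

\subsection{The evolution operator}

If $A={\rm diag}(a_1(t),a_2(t))$, then
$U_Ae_k=\exp\big(-k_1^2\int a_1-k_2^2\int a_2\big)e_k$. Fix
$\theta\in C_0^\infty(0,1)$ with $0\le\theta\le2$ and $\int\theta=1$. For
$d=(d_1,d_2)\in[1,\infty)^2$ and $\ell>0$, the function
\begin{equation}\label{diag}
A(t)=I+\theta(t/\ell)\,{\rm diag}(d_1-1,d_2-1),\qquad 0\le t\le\ell,
\end{equation}
is admissible. We denote its evolution operator by $S_d(\ell)$. Thus
$$
S_d(\ell)e_k=e^{-\ell\lambda_d(k)}e_k,\qquad
\lambda_d(k)=d_1k_1^2+d_2k_2^2 .
$$
Note that $\lambda_d(k)>N^2$ for $k\notin\square_N$.

The mixed derivative couples opposite indices only. Indeed,
$\int_0^\pi\sin(jx)\cos(mx)\,dx$ equals $2j/(j^2-m^2)$ if $j-m$ is odd, and
zero otherwise. Hence $\beta_{kl}=(2D_1D_2e_l,e_k)$ vanishes unless $k$ and $l$
are opposite, and in that case
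$$
\beta_{kl}=\frac{32}{\pi^2}\cdot\frac{k_1l_1}{k_1^2-l_1^2}\cdot
\frac{k_2l_2}{k_2^2-l_2^2}.
$$
In particular,
\begin{equation}\label{beta}
|\beta_{kl}|\ge N^{-2}\qquad\mbox{for opposite}\quad k,l\in\square_N .
\end{equation}

Let $N$, $\tau$ and $g$ be as in Section \ref{sums}, with $N$ so large that
$|g'|\le\frac14$. For $c\in C_0^\infty(0,\tau)$ with $|c|\le\frac14$, the
function
\begin{equation}\label{Ac}
A^c(t)=\begin{pmatrix}1+g'(t)&c(t)\\ c(t)&1\end{pmatrix},\qquad 0\le t\le\tau,
\end{equation}
is admissible. Let $U^c$ be its evolution operator. Since $g(0)=g(\tau)=0$, we
have $U^0e_k=e^{-|k|^2\tau}e_k$. By Lemma \ref{pert} in the Appendix, $U^c$
depends continuously on $c$, and
\begin{equation}\label{expand}
U^c=U^0+V^c+W^c,\qquad \|V^c\|\le C\|c\|_\infty,\qquad
\|W^c\|\le C\|c\|_\infty^2,
\end{equation}
where
\begin{equation}\label{Vc}
(V^ce_l,e_k)=\beta_{kl}\,e^{-|k|^2\tau}\int\limits_0^\tau c(t)
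\exp\Big((k_1^2-l_1^2)(t+g(t))+(k_2^2-l_2^2)t\Big)\,dt .
\end{equation}

\subsection{Prescribing finitely many coefficients}

Given a frame $P\subset\square_N$, let ${\cal T}$ be the set of all
$k\in\square_N\setminus P$ that are opposite to some element of $P$. If $P$ is
complete, then ${\cal T}=\square_N\setminus P$. We denote by $\Pi$ the
orthogonal projection onto the span of $\{e_k:\,k\in{\cal T}\}$. By $\Pi'$ we
denote the orthogonal projection onto the closed span of all $e_k$ whose type
occurs in $P$.

\begin{theorem}\label{control}
There are absolute constants $N_0\ge4$ and $C_0$ with the following property.
Let $N\ge N_0$, $K=N^{C_0N}$ and $0<\rho\le K^{-3}$. Let $P\subset\square_N$ be
a frame, and suppose that
$$
\|u_0-\Phi_P\|\le\rho,\qquad y\in\Pi H,\qquad \|y\|\le\rho .
$$
Then there is an admissible $A$ on $[0,N^{-2}]$ with
\begin{equation}\label{Asmall}
|A-I|+|A'|\le C/N\le1/2
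\end{equation}
such that $v=U_Au_0$ has the following properties.\medskip

{\bf 1}. $\Pi v=y$.\medskip

{\bf 2}. $(v,e_p)\ne0$ for all $p\in P$.\medskip

{\bf 3}. If $u_0=\Phi_P$ and no two elements of $P$ are opposite, then
$$
\Big\|\Pi'v-\sum_{p\in P}e^{-|p|^2/N^2}e_p\Big\|\le K^2\rho^2 .
$$
\end{theorem}

\begin{proof}
Each $k\in{\cal T}$ is opposite to exactly one $p=p(k)\in P$. We put
$$
\omega(k)=(k_1^2-p_1^2,\ k_2^2-p_2^2).
$$
Modulo $4$, the number $\omega_i(k)$ equals $1$ if $k_i$ is odd and $-1$ if
$k_i$ is even. So $\omega(k)$ determines the type of $k$, hence $p(k)$, and
hence $k$. Thus the map $k\mapsto\omega(k)$ is injective.

Each value of $k_i$ is compatible with two types. Therefore $\omega_i(k)$
takes at most $2N$ values, and they lie in $[-N^2,N^2]$. Let $Z_i$ be the set
of these values. By (\ref{Vc}),
$$
(V^c\Phi_P,e_k)=\beta_{k,p(k)}\,e^{-|k|^2\tau}
\int\limits_0^\tau c\,E_{\omega(k)}\,dt,\qquad k\in{\cal T}.
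$$
We apply Lemma \ref{moments}, setting the unused moments equal to zero, and
take into account (\ref{beta}) and $|k|^2\tau\le2$. This gives a linear map
${\cal R}:\Pi H\to C_0^\infty(0,\tau)$ such that
$$
\Pi V^{{\cal R}w}\Phi_P=w,\qquad \|{\cal R}w\|_{C^1}\le K_1\|w\|,\qquad
K_1=N^{CN}.
$$
We choose $C_0$ so that $K/K_1$ exceeds a sufficiently large absolute
constant.

Let $w\in\Pi H$, $\|w\|\le3\rho$, and $c={\cal R}w$. Then
$\|c\|_{C^1}\le3K_1\rho\le1/N$. In view of (\ref{gest}), the matrix
(\ref{Ac}) satisfies (\ref{Asmall}) if $N_0$ is large. Since
$\Pi U^0\Phi_P=0$, formula (\ref{expand}) gives
$$
\Pi U^cu_0-w=\Pi U^c(u_0-\Phi_P)+\Pi W^c\Phi_P .
$$
The norm of the right-hand side is at most $\rho+K^2\rho^2\le2\rho$.
Consequently, the continuous map
$$
w\mapsto y+w-\Pi U^{{\cal R}w}u_0
$$
takes the closed ball of radius $3\rho$ in the finite-dimensional space
$\Pi H$ into itself. By Brouwer's theorem it has a fixed point $w$. For
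$c={\cal R}w$ and $A=A^c$ we obtain statement {\bf 1}.

Further, $\|v-U^0\Phi_P\|\le\rho+CK_1\rho\le K^{-2}<e^{-2}$, while
$(U^0\Phi_P,e_p)\ge e^{-2}$. This proves {\bf 2}. Under the assumptions of
{\bf 3} we have $\Pi'V^c\Phi_P=0$. So $\Pi'v-U^0\Phi_P=\Pi'W^c\Phi_P$, and
{\bf 3} follows from (\ref{expand}).
\end{proof}

Combining this theorem with a diagonal evolution, we can pass from one
complete frame to another.

\begin{lemma}\label{transfer}
Let $N$ and $\rho$ be as in Theorem {\rm\ref{control}}, and let
$P,Q\subset\square_N$ be disjoint complete frames. Suppose that
$d\in[1,\infty)^2$ satisfies
$$
\gamma:=\min\Big\{N^2,\ \min_{p\in P}\lambda_d(p)\Big\}
-\max_{q\in Q}\lambda_d(q)>0 .
$$
If $\|u_0-\Phi_P\|\le\rho$, then for every $\ell>0$ there is an admissible $A$
on $[0,N^{-2}]$ satisfying {\rm(\ref{Asmall})} such that
$$
S_d(\ell)U_Au_0=s\,(\Phi_Q+r),\qquad 0<s\le\rho/2,\qquad
\|r\|\le6\rho^{-1}e^{-\gamma\ell}.
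$$
\end{lemma}

\begin{proof}
Let $L=\max_Q\lambda_d$. We apply Theorem \ref{control} with
$$
y=\frac\rho2\sum_{q\in Q}e^{\ell(\lambda_d(q)-L)}e_q .
$$
Then $U_Au_0=y+v'$, where $\|v'\|\le\|u_0\|\le3$ and $v'$ contains only modes
with indices in $P$ or outside $\square_N$. Hence
$\|S_d(\ell)v'\|\le3e^{-(L+\gamma)\ell}$. It remains to note that
$S_d(\ell)y=s\Phi_Q$ with $s=\frac\rho2e^{-L\ell}$.
\end{proof}

\section{Solutions vanishing in finite time}\label{vanish}

For $m\ge3$ we introduce the complete frames
$$
P_m=\{m,m+1\}\times\{1,2\},\qquad P_m^*=\{1,2\}\times\{m,m+1\},
$$
and put $\rho_m=\exp(-m^{3/2})$.

\begin{theorem}\label{ladder}
For every $\sigma\in(0,1]$ there is an integer $m(\sigma)\ge N_0$, independent
of $\mu$, with the following property. Let $\mu$ satisfy {\rm(\ref{nonosg})},
let $m\ge m(\sigma)$, and let $\|u_0-\Phi_{P_m}\|\le\rho_m$. Then there are
$$
T\le\frac{200}\sigma\int\limits_0^{m^{-1/5}}\frac{ds}{\mu(s)}
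$$
and a symmetric matrix function $A$ on $[0,T]$, infinitely differentiable on
$[0,T)$ and equal to $I$ near $t=0$, such that
$$
\tfrac12I\le A\le3I,\qquad \sup|A-I|+[A]_\mu\le C\sigma,\qquad U_Au_0=0 .
$$
\end{theorem}

\begin{proof}
{\it One step}. We put
$$
\ell=m^{-1/5},\qquad \delta=\sigma\mu(\ell),\qquad
m'=m+\lfloor\delta m/8\rfloor .
$$
Then $\sigma m^{-1/5}\le\delta\le1$. Taking $m(\sigma)$ large, we may assume
that $\delta m\ge100$. In particular,
\begin{equation}\label{mm}
(1+\delta/16)\,m\le m'\le(1+\delta/8)\,m .
\end{equation}
We use Lemma \ref{transfer} with
$$
N=2m,\qquad \rho=\rho_m,\qquad P=P_m,\qquad Q=P^*_{m'},\qquad d=(1+\delta,1).
$$
The condition $\rho_m\le N^{-3C_0N}$ holds for large $m$. Both $N^2$ and
$\min_P\lambda_d$ are at least $(1+\delta)m^2$, while
$$
\max_Q\lambda_d\le8+(m'+1)^2\le(1+\delta/3)m^2+3m+9\le(1+\delta/2)m^2 .
$$
Hence $\gamma\ell\ge\delta\ell m^2/2\ge\sigma m^{8/5}/2$. The lemma gives an
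admissible matrix function on an interval of length $N^{-2}+\ell\le2\ell$
which takes $u_0$ to $s(\Phi_{P^*_{m'}}+r)$. Here $0<s\le\frac12$ and, if
$m(\sigma)$ is large enough,
$$
\|r\|\le6\exp\big(m^{3/2}-\sigma m^{8/5}/2\big)\le\rho_{2m}\le\rho_{m'} .
$$

{\it Iteration}. After division by $s$ and interchange of $x_1$ and $x_2$, the
new state satisfies the original assumption with $m'$ in place of $m$. So the
step can be repeated indefinitely. We obtain $m=m_0<m_1<\dots$, the
corresponding numbers $\ell_j$ and $\delta_j$, and moments
$0=t_0<t_1<\dots$ such that
\begin{equation}\label{decay}
t_{j+1}-t_j\le2\ell_j,\qquad \|u(t_j)\|\le3\cdot2^{-j}.
\end{equation}
By (\ref{mm}),
$$
\ell_j-\ell_{j+1}\ge\ell_j\big(1-(1+\delta_j/16)^{-1/5}\big)
\ge\frac{\sigma\ell_j\,\mu(\ell_j)}{100}.
$$
Therefore
$$
\ell_j\le\frac{100}\sigma\int\limits_{\ell_{j+1}}^{\ell_j}\frac{ds}{\mu(s)} .
$$
Summation over $j$ gives the required bound for $T=\lim t_j$. We set $A(T)=I$.
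The weak solution is continuous on $[0,T]$ with values in $H$, so
(\ref{decay}) implies $u(T)=0$.

{\it Regularity of $A$}. The interval $[0,T)$ is divided into intervals of two
kinds, and $A=I$ near all their endpoints. On an interval of the first kind
(\ref{Asmall}) holds. Thus, for large $m(\sigma)$, we have there
$|A-I|\le\sigma/2$ and $|A(t)-A(t')|\le\sigma|t-t'|\le\sigma\mu(|t-t'|)$. On an
interval of the second kind $A$ is given by (\ref{diag}). There
$I\le A\le(1+2\sigma)I$ and
$$
|A(t)-A(t')|\le C\sigma\,\frac{\mu(\ell_j)}{\ell_j}\,|t-t'|
\le C\sigma\mu(|t-t'|).
$$
If $t$ and $t'$ belong to different intervals, then each of the two intervals
has an endpoint between $t$ and $t'$. Hence both $|A(t)-I|$ and $|A(t')-I|$
are at most $C\sigma\mu(|t-t'|)$. The same argument covers the case $t'=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In Theorem \ref{ladder} we choose $\sigma$ so that $C\sigma\le\varepsilon$.
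By (\ref{nonosg}) we can then choose $m$ so that $T\le\varepsilon$. The ball
$\|u_0-\Phi_{P_m}\|\le\rho_m$ does not contain zero, since $\|\Phi_{P_m}\|=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency is Proposition \ref{osgood} in the Appendix. Assume now that
(\ref{nonosg}) holds. An affine change of variables preserves the form of
(\ref{eq}), so Theorem \ref{main1} gives a counterexample $u$ in any
parallelogram. For a product domain we multiply $u$ by a non-zero solution of
the Dirichlet problem for the heat equation in the second factor.
\end{proof}

\begin{remark}
The step of the proof used only the bounds $\sigma m^{-1/5}\le\delta\le1$ and
$\delta\ell\ge\sigma m^{-2/5}$. So we may also take $\ell=1$ and
$\delta=\sigma$ at every step. Then $m_j$ grows geometrically and
$s\le\rho_{m_j}$. This gives a smooth $A$ on $[0,\infty)$ with
$|A-I|+|A'|\le C\sigma$ and a solution with
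$0<\|u(t)\|\le C(\sigma)\exp(-e^{at})$ for some $a=a(\sigma)>0$.
\end{remark}

\begin{remark}
We have used the fact that in a square all operators with diagonal matrices
have a common basis of eigenfunctions. We do not know whether backward
uniqueness for {\rm(\ref{eq})} can fail in a smooth bounded domain, for
instance in a disc.
\end{remark}

\section{Data orthogonal to the first eigenfunction}\label{global}

Let $H^+$ and $H^-$ be the subspaces of functions that are even and odd,
respectively, with respect to the centre of the square. The function $e_k$
belongs to $H^+$ if $k_1+k_2$ is even and to $H^-$ otherwise. So each subspace
corresponds to two opposite types. We write $v=v^++v^-$ with $v^\pm\in H^\pm$.
Equation (\ref{eq}) is invariant under the central symmetry. Hence every $U_A$
preserves $H^\pm$, and
\begin{equation}\label{both}
U_Av=0\quad\Longleftrightarrow\quad U_Av^+=U_Av^-=0 .
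\end{equation}

In this section $m=m(1)$ is the number from Theorem \ref{ladder}, and
$\nu=\frac12(6m+1)^{-2}$. We write $v\leadsto w$ if $w$ belongs to the closure
of the set of all functions
$$
s_+U_Av^++s_-U_Av^-,
$$
where $s_\pm\ne0$ and $A$ is admissible and satisfies (\ref{ell}). The
operators occurring here are bounded and form a semigroup, so the relation
$\leadsto$ is transitive. The matrices from Theorem \ref{control} satisfy
(\ref{ell}). So do the matrices (\ref{diag}) with $d\in[1,(6m+1)^2]^2$, and
only such $d$ are used below.

We shall often use the following observation. Suppose that the minimum of
$\lambda_d$ on the set $\{k:\,(v,e_k)\ne0\}$ is attained at a single index
$p$. Then
\begin{equation}\label{filter}
(v,e_p)^{-1}e^{\ell\lambda_d(p)}S_d(\ell)v\to e_p\qquad\mbox{as}\quad
\ell\to\infty .
\end{equation}
It can be applied to $v^+$ and $v^-$ at the same time.

The next lemma adds a second mode to a single one.

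\begin{lemma}\label{double}
Let $P$ be a frame such that each of the spaces $H^\pm$ contains at most one
of the functions $e_p$, $p\in P$. For $p\in P$, let $q(p)$ be an index opposite
to $p$, and let $\overline p\in\{1,2\}^2$ be the index of the same type as
$p$. Put $\kappa=\min_{p\in P}\big(\lambda_d(p)-\lambda_d(q(p))\big)$ and
suppose that
\begin{equation}\label{gap}
\lambda_d(p)-\lambda_d(\overline p)<2\kappa\qquad\mbox{for all}\quad p\in P .
\end{equation}
Then
$$
\Phi_P\leadsto\sum_{p\in P}(e_p+e_{q(p)})\leadsto\sum_{p\in P}e_{q(p)} .
$$
\end{lemma}

\begin{proof}
By (\ref{gap}) we have $\kappa>0$. So the second relation follows from
(\ref{filter}).

To prove the first one, fix $N\ge N_0$ such that $\square_N$ contains all $p$
and $q(p)$, and $N^2>\max_P\lambda_d$. Put $a_p=e^{-|p|^2/N^2}$. For large
$\ell$ we apply Theorem \ref{control} with
$$
u_0=\Phi_P,\qquad \rho=2e^{-\kappa\ell},\qquad
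y=\sum_{p\in P}a_p\,e^{-\ell(\lambda_d(p)-\lambda_d(q(p)))}e_{q(p)} .
$$
Fix $p\in P$, and consider the component of $U_A\Phi_P$ in the space $H^\pm$
that contains $e_p$. By statements {\bf 1} and {\bf 3}, it equals
$$
a_p\Big(e_p+e^{-\ell(\lambda_d(p)-\lambda_d(q(p)))}e_{q(p)}\Big)+v'+v'' .
$$
Here $v'$ contains only modes outside $\square_N$, and $\|v'\|\le2$. The term
$v''$ contains only modes of the same type as $p$, and
$\|v''\|\le4K^2e^{-2\kappa\ell}$. On indices of this type
$\lambda_d\ge\lambda_d(\overline p)$. Applying the operator
$a_p^{-1}e^{\ell\lambda_d(p)}S_d(\ell)$, we obtain $e_p+e_{q(p)}$ with an error
not exceeding
$$
Ce^{-\ell(N^2-\lambda_d(p))}
+CK^2e^{\ell(\lambda_d(p)-\lambda_d(\overline p)-2\kappa)} .
$$
This error tends to zero as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may replace $u_0$ by $U_Au_0$ for any admissible $A$ satisfying
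(\ref{ell}), and we may interchange $x_1$ and $x_2$. By (\ref{both}), if one
of the parts $u_0^\pm$ is zero, we may replace it by any function from the
same subspace.

It is sufficient to show that, after such changes, $u_0\leadsto\Phi_{P_m}$.
Indeed, some function $s_+U_Au_0^++s_-U_Au_0^-$ then satisfies the assumption
of Theorem \ref{ladder} with $\sigma=1$. By (\ref{both}), the matrix function
given by that theorem takes $U_Au_0$ to zero. The concatenation of the two
matrix functions has all the required properties.\medskip

{\it Step 1: reduction to the case $(u_0,e_{22})\ne0$}. If $u_0^+=0$, we
replace it by $e_{22}$. Otherwise we take $d=(1,\sqrt2)$. Then $\lambda_d$ is
injective, and (\ref{filter}) gives $u_0^+\leadsto e_p$ for some $p$. By
(\ref{orth}), $p\ne(1,1)$.

Suppose that $p_1$ and $p_2$ are even. Theorem \ref{control} with $P=\{p\}$
and $y=\rho e_{31}$ takes $e_p$ to a function $v\in H^+$ with $(v,e_{11})=0$
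and $(v,e_{31})\ne0$. For $d=(1,2)$ we have $\lambda_d(3,1)=11$, and
$\lambda_d\ge12$ on all other modes of $v$. Hence $e_p\leadsto e_{31}$.

Thus we may assume that $p_1$ and $p_2$ are odd and $p\ne(1,1)$. We take
$d=(4,1)$ if $p_1\ge3$, and $d=(1,4)$ otherwise. Then
$$
\lambda_d(p)\ge37,\qquad \lambda_d(2,2)=20,\qquad \lambda_d(1,1)=5 .
$$
So (\ref{gap}) holds for $P=\{p\}$ and $q(p)=(2,2)$. By Lemma \ref{double},
$u_0^+\leadsto e_{22}$.

Consequently, a non-zero multiple of some $U_Au_0^+$ is close enough to
$e_{22}$ for Theorem \ref{control} to apply with $N=N_0$, $P=\{(2,2)\}$ and
$y=0$. We let the whole function $u_0$ evolve under these two matrix
functions in turn. By statements {\bf 1} and {\bf 2}, the new $u_0$ satisfies
$$
(u_0,e_{11})=0,\qquad (u_0,e_{22})\ne0 .
$$
As explained above, we may also assume that $u_0^-\ne0$.\medskip

{\it Step 2: passage to $e_{21}+e_{22}$}. Let $d=(1,\sqrt2)$. Among the modes
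of $H^+$ other than $e_{11}$, the minimum of $\lambda_d$ is attained at
$(2,2)$. Among the modes of $H^-$, it is attained at $(2,1)$. By
(\ref{filter}), $u_0\leadsto e_{22}+e_p$ for some $e_p\in H^-$. Interchanging
the variables if necessary, we may assume that $p$ is opposite to $(2,1)$.

Theorem \ref{control} with $P=\{(2,2),p\}$ and $y=\rho e_{21}$ takes
$e_{22}+e_p$ to a function that is orthogonal to $e_{11}$ and has non-zero
coefficients at $e_{22}$ and $e_{21}$. Using (\ref{filter}) with
$d=(1,\sqrt2)$ again, we get
$$
u_0\leadsto e_{21}+e_{22}.
$$

{\it Step 3: passage to high modes}. We apply Lemma \ref{double} with
$P=\{(2,1),(2,2)\}$ and
$$
q(2,1)=(1,6m),\qquad q(2,2)=(1,6m+1),\qquad d=\big((6m+1)^2,1\big).
$$
Here $\overline p=p$ and $\kappa>0$, so (\ref{gap}) holds. Therefore
$$
u_0\leadsto e_{(1,6m)}+e_{(1,6m+1)} .
$$

{\it Step 4: passage to a complete frame}. We apply Lemma \ref{double} to the
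frame $\{(1,6m),(1,6m+1)\}$ with
$$
q(1,6m)=(2m,1),\qquad q(1,6m+1)=(2m,2),\qquad d=(1,1).
$$
Now $\kappa=32m^2$, and the left-hand side of (\ref{gap}) is at most
$(6m+1)^2<64m^2$. Hence $u_0\leadsto\Phi_P$ for the complete frame
$$
P=\{(1,6m),\ (1,6m+1),\ (2m,1),\ (2m,2)\}.
$$

Finally, we use Lemma \ref{transfer} with this $P$ and with $Q=P_m$, $N=7m$,
$d=(1,1)$. We have $\gamma>0$, since $(m+1)^2+4<4m^2$. Keeping $\rho$ fixed
and letting $\ell\to\infty$, we obtain $\Phi_P\leadsto\Phi_{P_m}$. Thus
$u_0\leadsto\Phi_{P_m}$.
\end{proof}

\begin{remark}
By Theorem {\rm\ref{main2}}, an arbitrary $u_0\in H$ can be driven to zero by
a measurable uniformly elliptic $A(t)$ if and only if the single number
$(u(t),e_{11})$ can be driven to zero. Replacing $A(t)$ by $aA(at)$ with
$a>0$, one can also prescribe the time $T$ without changing the ratio of the
eigenvalues of $A$.
\end{remark}

\section{Appendix}

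\begin{lemma}\label{pert}
The evolution operators $U^c$ of the matrices {\rm(\ref{Ac})} satisfy
{\rm(\ref{expand})}, {\rm(\ref{Vc})} and
$\|U^c-U^{\widetilde c}\|\le C\|c-\widetilde c\|_\infty$.
\end{lemma}

\begin{proof}
Let $A\ge\frac12I$, and let $w$ be a weak solution of the Dirichlet problem for
$\partial_tw-{\rm div}(ADw)={\rm div}f$. Testing the equation with $w$, we get
\begin{equation}\label{energy}
\|w(\tau)\|^2+\frac12\int\limits_0^\tau\|Dw\|^2dt
\le\|w(0)\|^2+2\int\limits_0^\tau\|f\|^2dt .
\end{equation}
Let $u$ and $u^0$ solve (\ref{eq}) with the matrices $A^c$ and $A^0$ and with
the same $u_0$. Let $u^1$ solve the Dirichlet problem
$$
\partial_tu^1-{\rm div}(A^0Du^1)={\rm div}\big((A^c-A^0)Du^0\big),\qquad
u^1(0)=0 .
$$
Then $u^2=u-u^0-u^1$ satisfies
$$
\partial_tu^2-{\rm div}(A^cDu^2)={\rm div}\big((A^c-A^0)Du^1\big),\qquad
u^2(0)=0 .
$$
We define $V^cu_0=u^1(\tau)$ and $W^cu_0=u^2(\tau)$. Since $|A^c-A^0|=|c|$,
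three applications of (\ref{energy}) give (\ref{expand}). The bound for
$U^c-U^{\widetilde c}$ is obtained in the same way.

Put $\Lambda_k(t)=k_1^2(t+g(t))+k_2^2t$. If $u_0=e_l$, then
$u^0=e^{-\Lambda_l}e_l$, and the function $\psi=(u^1,e_k)$ satisfies
$$
\psi'+\Lambda_k'\psi=\beta_{kl}\,c\,e^{-\Lambda_l},\qquad \psi(0)=0 .
$$
Solving this equation, we arrive at (\ref{Vc}).
\end{proof}

The next statement is the analogue for problem (\ref{eq}) of the uniqueness
theorem in \cite{DP}. Its proof combines the Dirichlet quotient of \cite{AN},
\cite{BT} with the frequency-dependent averaging of coefficients used in
\cite{DP}.

\begin{proposition}\label{osgood}
Let $\Omega\subset\mathbb R^n$ be a bounded convex domain. Let $A\in C^\mu$
satisfy {\rm(\ref{ell})}, and let $\int_0^1ds/\mu(s)=\infty$. Then backward
uniqueness holds for {\rm(\ref{eq})}.
\end{proposition}

\begin{proof}
Here $C$ may depend on $n$, $\nu$ and $[A]_\mu$. Let $B$ be a constant
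symmetric matrix satisfying (\ref{ell}). Since $\Omega$ is convex, the
Dirichlet operator $-B_{ij}D_iD_j$ has the domain $H^2\cap H^1_0(\Omega)$, and
\begin{equation}\label{H2}
\|D^2v\|\le C\|B_{ij}D_iD_jv\|
\end{equation}
on this domain, see \cite[Ch.~3]{Gr}. As $A$ is continuous, freezing of the
coefficients (see \cite{PS}) shows that
$\partial_tu,\,D^2u\in L_2(\Omega\times(t_*,T))$ for every $t_*>0$. In
particular, $u$ is continuous on $(0,T]$ with values in $H^1_0(\Omega)$.

Suppose that $u_0\ne0$ and $u(T)=0$. We may assume that $u(t)\ne0$ for $t<T$.
Put $R=\|Du\|^2/\|u\|^2$. Since $(\log\|u\|)'\ge-R/\nu$, the function $R$ is
unbounded on $[T/2,T)$. Let $r_j=(2\nu^{-2})^jr_0$, where $r_0$ is large. Let
$t_j$ be the first moment after $T/2$ at which $R=r_j$.

Fix $j$, and write $r=r_j$ and $\delta=\mu(1/r)$. The matrix
$B(t)=r\int_{t-1/r}^tA(s)\,ds$ satisfies (\ref{ell}), and
$$
|A-B|\le C\delta,\qquad |B'|\le Cr\delta .
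$$
We put
$$
{\cal L}u=-B_{ij}D_iD_ju,\qquad Y=\frac{({\cal L}u,u)}{\|u\|^2},\qquad
w={\cal L}u-Yu .
$$
Then $\nu R\le Y\le R/\nu$ and $(w,{\cal L}u)=\|w\|^2$. The equation reads
$\partial_tu=-{\cal L}u+f$, where $\|f\|\le C\delta(\|w\|+Y\|u\|)$ by
(\ref{H2}). Hence, for large $r_0$,
$$
\|u\|^2\,Y'=(B'Du,Du)-2\|w\|^2+2(w,f)\le C(r\delta Y+\delta^2Y^2)\|u\|^2 .
$$
On $[t_j,t_{j+1}]$ we have $Y\le Cr$, and so $Y'\le Cr^2\delta$. On the other
hand, $Y(t_j)\le r/\nu$ and $Y(t_{j+1})\ge2r/\nu$. Therefore, for $j\ge1$,
$$
t_{j+1}-t_j\ge\frac1{Cr_j\,\mu(1/r_j)}
\ge\frac1C\int\limits_{1/r_j}^{1/r_{j-1}}\frac{ds}{\mu(s)} .
$$
The sum of the right-hand sides diverges, which contradicts $t_j<T$.
\end{proof}

\end{document}
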